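\documentclass[11pt,leqno]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Rd}{{\mathbb R^d}}
\newcommand{\E}{\mathsf E}
\newcommand{\eps}{\epsilon}
\newcommand{\loc}{{\rm loc}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\def\P{{\mathcal P}}

\title[Regularized Interaction Flows]{Convergence of Regularized Interaction Flows without a Density Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study interaction energies on $\Rd$ whose kernel $|x|^q/q-|x|^p/p$ is mollified at scale $\eps$. For all $-d<p<q\le2$, we prove that their 2-Wasserstein gradient flows converge, along subsequences, to gradient flows of the singular energy, under conditions on the initial data alone. For Newtonian or more singular repulsion, the limiting datum can be any probability measure with finite second moment, and the initial entropies may diverge like a small power of $1/\eps$. We show that convergence fails for large powers, and that convergence of the initial energies is not sufficient. As an application, we obtain global convergence of the blob method with polynomially many random particles.
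\end{abstract}

\maketitle

\section{Introduction}

Let $\P_2(\Rd)$ be the space of probability measures with finite second moment, and let
\begin{equation}\label{energy}
\E(\mu)=\iint K(x-y)\,d\mu(x)d\mu(y),\qquad K(x)=\frac{|x|^q}{q}-\frac{|x|^p}{p},\qquad -d<p<q,
\end{equation}
where $|x|^0/0$ means $\log|x|$ and $K(0)=\lim_{x\to0}K(x)$. The formal gradient flow of $\E$ in the 2-Wasserstein metric $d_W$ is the aggregation equation
\begin{equation}\label{agg}
\partial_t\mu+\nabla\cdot(v\mu)=0,\qquad v=-2\nabla K*\mu .
\end{equation}
The repulsion is Newtonian when $p=2-d$. When $p<2-d$, \eqref{agg} is a porous medium equation with fractional pressure.

The blob method of Craig and Bertozzi \cite{CB} computes solutions by mollifying the kernel. With this in mind, Craig and Topaloglu \cite{CT} studied
\[
\E_\eps(\mu)=\iint K_\eps(x-y)\,d\mu(x)d\mu(y),\qquad K_\eps=\varphi_\eps*K*\varphi_\eps,\qquad\varphi_\eps=\eps^{-d}\varphi(\cdot/\eps).
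\]
For $2-d\le p<0<q\le2$, they proved that $\E_\eps$ $\Gamma$-converges to $\E$ and that minimizers converge. They also proved that gradient flows with \emph{well-prepared} data, meaning that the initial energies converge, tend to a curve of maximal slope \cite[Theorem 5.6]{CT}. That theorem assumes that the densities are bounded uniformly in $\eps$ and in time, and it takes place in the space of measures obeying this bound.

Other approximation results for \eqref{agg} are mostly of two kinds. Stability arguments compare the approximation with a given solution. They yield rates, but need a Lipschitz or nearly Lipschitz velocity. This covers data in $L^m$, $m>d/(d+p-2)$, for $p>2-d$ \cite{BLR,CCH}, and bounded data for Newtonian repulsion \cite{JQWZ}. For $p<2-d$ and $d\ge2$, the regularity is an assumption on the solution \cite{S,JQWZ}. Compactness arguments, based on vanishing viscosity or minimizing movements, construct global weak solutions from rough data when $p\le 2-d$ \cite{CV,CSV,SV,LMS,CGPS}. The last two of these papers also obtain an energy dissipation inequality. Those schemes smooth the density, whereas the flow of $\E_\eps$ only moves it by diffeomorphisms. In one dimension, convexity gives much more; see \cite{BO}.

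We remove the density bound from the theorem of Craig and Topaloglu and extend it to all $-d<p<q\le2$ (Theorem \ref{main}). The limit is a curve of maximal slope on the whole of $\P_2(\Rd)$ and satisfies the energy dissipation \emph{identity}. Energies, slopes and metric derivatives converge for positive times, even when the data are not well prepared. For $p\le2-d$, we ask only that
\begin{equation}\label{introhyp}
d_W(\mu_\eps(0),\mu_0)\to0\qquad\text{and}\qquad\int\mu_\eps(0)\log\mu_\eps(0)\le C\eps^{-\kappa},
\end{equation}
where $\kappa=\kappa(d,p,q)>0$. Thus one may start from \emph{any} $\mu_0\in\P_2(\Rd)$, mollified at any vanishing scale $\delta\ge\exp(-\eps^{-\kappa})$. Boundedness of the limit for $t>0$ becomes a conclusion. For $2-d<p<0$, we ask that the data be bounded in $L^{2d/(2d+p)}$. This is the Hardy--Littlewood--Sobolev exponent, the smallest one that controls the repulsive energy.

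One might hope that well-preparedness alone is enough. We show that this is false, in particular throughout the range of \cite{CT}, and that \eqref{introhyp} is not enough if $\kappa>2-p$ (Proposition \ref{counter}). We also treat simultaneous discretization and regularization, a problem raised in \cite{CT}. For $p\le2-d$, the blob method with $N\ge\eps^{p-2+\kappa}$ random particles converges for all time, with no regularity assumption on the limit (Corollary \ref{particles}).

The main step concerns the entropy of the solution averaged at a scale $\ell\gg\eps$. This entropy dissipates through all scales larger than $\ell$, while the error is controlled by the scales near $\ell$. The resulting differential inequality in $\ell$ turns the divergent bound \eqref{introhyp} into a uniform one. The mechanism is Widman's hole filling \cite{W}, applied to a commutator of Constantin--E--Titi type \cite{CET}.

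\begin{remark}[What is not proved]
We do not prove uniqueness of the limit or find the best $\kappa$. We do not know whether \eqref{introhyp} suffices for all $p>2-d$. For $q>2$, we treat only energies and minimizers.
\end{remark}

Section \ref{sec:prelim} contains definitions and a splitting of the kernel. In section \ref{sec:static}, we extend the convergence of energies and minimizers. Section \ref{sec:flow} proves the main theorem, and section \ref{sec:last} treats particles and counterexamples. We write $\la\xi\ra=(1+|\xi|^2)^{1/2}$, $\hat f(\xi)=\int e^{-ix\cdot\xi}f\,dx$, and $H^a$ for the Sobolev spaces on $\Rd$. We denote by $\gamma_\delta$ the centered Gaussian of covariance $\delta^2I$ and by $\mathcal M$ the Hardy--Littlewood maximal operator. Measures are identified with their densities. The positive constants $c,C$ may vary but never depend on $\eps\in(0,1/2]$.

\section{Preliminaries}\label{sec:prelim}

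\subsection{The 2-Wasserstein metric and gradient flows}
We follow \cite{AGS}. The metric derivative of a curve is $|\mu'|$, and the metric slope of $\E$ is
\[
|\partial\E|(\mu)=\limsup_{\nu\to\mu}\frac{(\E(\mu)-\E(\nu))_+}{d_W(\mu,\nu)},
\]
where $\nu$ ranges over all of $\P_2(\Rd)$.

\begin{defi}
A continuous curve $\mu:[0,\infty)\to\P_2(\Rd)$ is a \emph{gradient flow} of $\E$ if $\mu$ and $\E\circ\mu$ are locally absolutely continuous on $(0,\infty)$ and
\[
-\frac{d}{dt}\E(\mu(t))=|\mu'|^2(t)=|\partial\E|^2(\mu(t))\quad\text{for a.e. }t .
\]
\end{defi}

In particular, such a curve is a curve of maximal slope, for which one requires only $\frac d{dt}\E\le-\frac12|\mu'|^2-\frac12|\partial\E|^2$.

Write $\E^U$ for the interaction energy with an even kernel $U$. We use the following standard facts when $\nabla U$ is Lipschitz \cite[Chapters 8, 10, 11]{AGS}. Taylor expansion along an optimal plan gives
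\begin{equation}\label{taylor}
\E^U(\mu)-\E^U(\nu)\le2\|\nabla U*\mu\|_{L^2(\mu)}d_W(\mu,\nu)+C_Ud_W^2(\mu,\nu).
\end{equation}
If a continuous curve solves $\partial_t\mu+\nabla\cdot(v\mu)=0$ with $\int_s^t\|v\|^2_{L^2(\mu)}<\infty$, then it is absolutely continuous on $[s,t]$ and
\begin{equation}\label{chain}
|\mu'|\le\|v\|_{L^2(\mu)},\qquad\E^U(\mu(t))-\E^U(\mu(s))=2\int_s^t\!\!\int(\nabla U*\mu)\cdot v\,d\mu\,d\tau .
\end{equation}
Finally, $\E^U$ has a unique gradient flow from each datum. It is the pushforward of the datum by the flow of $-2\nabla U*\mu$, and the distance between two such flows grows at most like $e^{C\Lip(\nabla U)t}$.

Let $M_2(\mu)=\int|x|^2d\mu$ and $H(\mu)=\int\mu\log\mu$, with $H(\mu)=+\infty$ if $\mu$ has no density. Comparison with a Gaussian gives
\begin{equation}\label{gauss}
H(\mu)\ge-\tfrac d2\log\big(2\pi eM_2(\mu)/d\big).
\end{equation}

\subsection{Splitting and regularization of the kernel}
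Throughout, the mollifier satisfies:
\begin{itemize}
\item[(M1)] $\varphi$ is a continuous radial probability density;
\item[(M2)] $\varphi(x)\le C|x|^{-l}$ for some $l>d+\max\{2,q\}$;
\item[(M3)] if $p<2-d$, then $\varphi\in H^1$.
\end{itemize}
In the range of \cite{CT}, this includes all the mollifiers used there. We have $d_W(\varphi_\eps*\mu,\mu)\le C\eps$, and Tonelli's theorem gives $\E_\eps(\mu)=\E(\varphi_\eps*\mu)$. Set
\[
\sigma=(d+p)/2>0,
\]
so that $p\le2-d$ means $\sigma\le1$.

\begin{lemma}[Splitting]\label{split}
If $q\le2$, then $K=W+V$ with $W,V$ radial, where $V$ is smooth with bounded Hessian, $W\in L^1$ decays rapidly at infinity with all its derivatives, and
\[
c\la\xi\ra^{-2\sigma}\le\widehat W(\xi)\le C\la\xi\ra^{-2\sigma},\qquad
\E^W(\mu)=(2\pi)^{-d}\int\widehat W|\hat\mu|^2d\xi\quad\text{for all }\mu\in\P_2(\Rd).
\]
\end{lemma}

\begin{proof}
Away from the origin, $\widehat K=c_p|\xi|^{-d-p}-c_q|\xi|^{-d-q}$, where
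\[
c_a=2^{a+d-1}\pi^{d/2}\,\Gamma(\tfrac{d+a}2)/\Gamma(1-\tfrac a2).
\]
In particular $c_p>0$. Let $\widehat W$ be smooth, radial, positive, and equal to $\widehat K$ for large $|\xi|$. It is a symbol of order $-2\sigma$, so $W$ is smooth off the origin and decays rapidly with its derivatives. Since $V=K-W$ has compactly supported Fourier transform, it is smooth. Hence $W\in L^1$, and $D^2V=D^2K-D^2W$ is bounded at infinity.

The formula for $\E^W$ holds with $\gamma_\delta*W$ in place of $W$. As $\delta\to0$, its right side converges monotonically. On the left, $\gamma_\delta*W\to W$ pointwise and $-C\le\gamma_\delta*W\le C(1+|W|)$. Indeed, $1+|W|$ is comparable to $1+|x|^p$, to $1+\log_+(1/|x|)$, or to $1$, according to the sign of $p$, and each of these dominates a multiple of its maximal function. Fatou's lemma and dominated convergence finish the proof.
\end{proof}

For the rest of this section, let $q\le2$. By (M1)--(M3),
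\begin{equation}\label{hess}
\|\nabla(\varphi_\eps*W*\varphi_\eps)\|_{L^\infty}+\|D^2K_\eps\|_{L^\infty}\le C+C\int|\xi|^{2-2\sigma}|\hat\varphi(\eps\xi)|^2d\xi\le C\eps^{p-2},
\end{equation}
and $K_\eps\in C^2$. So the gradient flows of $\E_\eps$ are well defined. We measure regularity by
\[
D(\rho)=1+\|\rho\|_{H^{1-\sigma}}^2 .
\]
Since $\Delta V$ is bounded and $|\hat\mu|\le1$, Lemma \ref{split} gives
\begin{equation}\label{lap}
2\iint\Delta K_\eps(x-y)\,d\mu(x)d\mu(y)\le C-cD(\varphi_\eps*\mu).
\end{equation}

Let $\rho\in\P_2(\Rd)$ satisfy $D(\rho)<\infty$. If $\sigma\le1$, then $\rho$ and $\nabla W*\rho:=\nabla(W*\rho)$ have $L^2$ norms at most $CD(\rho)^{1/2}$. If $\sigma>1$, then $|\nabla W|\le CG$ for the positive definite Riesz kernel $G=|x|^{p-2}$, and
\begin{equation}\label{GD}
\int G*\rho\,d\rho=c\int|\xi|^{2-2\sigma}|\hat\rho|^2d\xi\le CD(\rho).
\end{equation}
In both cases, Cauchy--Schwarz gives
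\begin{equation}\label{transl}
\int|\nabla W*\rho|\,d\tilde\rho\le CD(\rho)\quad\text{for every translate $\tilde\rho$ of $\rho$.}
\end{equation}
We may therefore define a \emph{weak solution} of \eqref{agg} to be a distributional solution $\mu\in C([0,\infty);\P_2(\Rd))$ with $D(\mu)\in L^1_\loc(0,\infty)$.

The next lemma is a version of the mollifier exchange used for blob approximations of diffusion \cite{LMG,CCP}.

\begin{lemma}[Mollifier exchange]\label{exchange}
Let $\mu\in\P_2(\Rd)$, $\rho=\varphi_\eps*\mu$, and let $\zeta$ be a Lipschitz vector field. Then
\[
\Big|\int(\varphi_\eps*\zeta)\cdot(\nabla K_\eps*\mu)\,d\mu-\int\zeta\cdot(\nabla K*\rho)\,d\rho\Big|\le C\eps\Lip(\zeta)D(\rho).
\]
\end{lemma}

\begin{proof}
The difference equals
\[
\iint\varphi_\eps(x-y)\big(\varphi_\eps*\zeta(x)-\zeta(y)\big)\cdot(\nabla K*\rho)(y)\,dy\,d\mu(x),
\]
and $|\varphi_\eps*\zeta(x)-\zeta(y)|\le C\Lip(\zeta)(\eps+|x-y|)$. In the part due to $V$ we may subtract $(\nabla V*\rho)(x)$ from the last factor, so this part is $O(\eps^2\Lip(\zeta))$. Since $\varphi$ is bounded below on some ball and satisfies (M2), we have $(1+|x|)\varphi(x)\le\sum_ja_j\varphi(x-x_j)$ for some points $x_j$ and summable $a_j\ge0$. The part due to $W$ is thus at most $C\eps\Lip(\zeta)\sum_ja_j\int|\nabla W*\rho|(y)\rho(y-\eps x_j)\,dy$, and \eqref{transl} applies.
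\end{proof}

\section{Convergence of energies and minimizers}\label{sec:static}

The static results of \cite{CT} extend by an elementary argument, because the positivity of $\widehat W$ makes constant sequences into recovery sequences.

\begin{theorem}[$\Gamma$-convergence]\label{gamma}
For all $-d<p<q$, the energies $\E_\eps$ converge to $\E$ pointwise and $\Gamma$-converge to $\E$ on $(\P_2(\Rd),d_W)$. If $q>0$, minimizers of $\E_\eps$ converge in $d_W$, up to translations and a subsequence, to a minimizer of $\E$.
\end{theorem}

\begin{proof}
Since $K$ is lower semicontinuous and bounded below, $\E$ is lower semicontinuous. The identity $\E_\eps(\mu_\eps)=\E(\varphi_\eps*\mu_\eps)$ gives the $\liminf$ inequality.

If $q>2$, let $W$ be the kernel of Lemma \ref{split} for the pair $(p,2)$ when $p<2$, let $W=0$ otherwise, and put $V=K-W$. In all cases $\E^W(\varphi_\eps*\mu)\le\E^W(\mu)$, since $|\hat\varphi|\le1$. Moreover $\varphi_\eps*V*\varphi_\eps\to V$ pointwise, with the majorant $C\la x\ra^{\max\{2,q\}}$. If $\E(\mu)<\infty$, dominated convergence gives $\limsup\E_\eps(\mu)\le\E(\mu)$.

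Let $q>0$ and let $\mu_\eps$ minimize $\E_\eps$. The variations $(1+tf)\mu_\eps$, with $f$ bounded and $\int f\,d\mu_\eps=0$, show that $K_\eps*\mu_\eps=\E_\eps(\mu_\eps)\le C$ holds $\mu_\eps$-a.e. Since $K_\eps\ge c|x|^q-C$, any two points $x,x'$ where it holds satisfy
\[
|x-x'|^q\le C\int(|x-y|^q+|x'-y|^q)\,d\mu_\eps(y)\le C .
\]
After translation, the $\mu_\eps$ are supported in a fixed ball. They are therefore precompact, and their limits minimize $\E$ by $\Gamma$-convergence.
\end{proof}

\section{Convergence of gradient flows}\label{sec:flow}

\begin{theorem}[Convergence of gradient flows]\label{main}
Let $d\ge1$ and $-d<p<q\le2$. There is $\kappa=\kappa(d,p,q)\in(0,1/64]$ with the following property. Let $\mu_\eps$ be gradient flows of $\E_\eps$ with $d_W(\mu_\eps(0),\mu_0)\to0$, and suppose that one of the following holds:
\begin{itemize}
\item[(H1)] $p\le2-d$ and $H(\mu_\eps(0))\le C\eps^{-\kappa}$;
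\item[(H2)] $2-d<p<0$ and $\|\mu_\eps(0)\|_{L^m}\le C$, where $m=2d/(2d+p)$;
\item[(H3)] $p>2-d$, $p\ge0$, and $H(\mu_\eps(0))\le C$.
\end{itemize}
Then every sequence $\eps\to0$ has a subsequence along which $\mu_\eps(t)\to\mu(t)$ in $d_W$, locally uniformly in $t\ge0$. Moreover:
\begin{itemize}
\item[(i)] $\mu$ is a gradient flow of $\E$ and a weak solution of \eqref{agg}, and $|\partial\E|(\mu)=2\|\nabla K*\mu\|_{L^2(\mu)}$ for a.e.\ $t$.
\item[(ii)] $\E_\eps(\mu_\eps(t))\to\E(\mu(t))$ for every $t>0$, and
\[
|\partial\E_\eps|(\mu_\eps)\to|\partial\E|(\mu),\qquad|\mu_\eps'|\to|\mu'|\qquad\text{in }L^2_\loc(0,\infty).
\]
If $\E_\eps(\mu_\eps(0))\to\E(\mu_0)<\infty$, then $\E\circ\mu$ is continuous at $0$ and these limits hold in $L^2(0,T)$ for all $T$.
\item[(iii)] Under (H1), $\|\mu(t)\|_{L^\infty}\le C_{d,p,q}\,(1+t^{-d/(2-p)})$ for all $t>0$.
\end{itemize}
\end{theorem}

\begin{remark}[Admissible data]\label{data}
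Data that converge in $d_W$ and are bounded in $L^\infty$ are admissible for every $p$. For any $\mu_0\in\P_2(\Rd)$, the entropy of $\varphi_\delta*\mu_0$ is at most $C+d\log(1/\delta)$, which gives the bound in (H1) when $\delta\ge\exp(-\eps^{-\kappa})$. If $\delta\to0$, the proof of Theorem \ref{gamma} also shows that $\E_\eps(\varphi_\delta*\mu_0)\to\E(\mu_0)$.
\end{remark}

\subsection{Entropy estimates}
Fix $T>0$. Unless we say otherwise, constants may depend on $T$ and on the family of data. Put
\[
\rho_\eps=\varphi_\eps*\mu_\eps,\qquad\Lambda_\eps=\int_0^TD(\rho_\eps)\,dt,\qquad L_\eps=\log\Big(3+\sup_{[0,T]}M_2(\rho_\eps)\Big).
\]
By \eqref{hess}, $|\nabla K_\eps*\mu_\eps|\le C(\eps^{p-2}+|x|+M_2(\mu_\eps)^{1/2})$. Gronwall's inequality gives
\begin{equation}\label{crude}
\sup_{[0,T]}M_2(\mu_\eps)\le C\eps^{2p-4}\big(1+M_2(\mu_\eps(0))\big),
\end{equation}
with $C$ independent of the data. Hence $L_\eps\le C\log(1/\eps)$. The Jacobian formula gives $\frac d{dt}H(\mu_\eps)=2\int\Delta K_\eps*\mu_\eps\,d\mu_\eps$, as in \cite{LMG}. By \eqref{lap} and \eqref{gauss},
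\begin{equation}\label{fine}
\Lambda_\eps\le C\big(H(\mu_\eps(0))_++L_\eps\big).
\end{equation}
In particular, each of (H1)--(H3) implies, with room to spare,
\begin{equation}\label{star}
\Lambda_\eps\le C_T\,\eps^{-2\kappa}\quad\text{for every }T .
\end{equation}
When $p\le2-d$, we use the entropy hypothesis only through \eqref{star}. When $p>2-d$, we simply set $\kappa=1/64$.

For the rest of this subsection, let $\sigma\le1$. Let $\psi$ be the probability density proportional to $e^{-\la x\ra}$, so that $|\nabla\psi|\le\psi$. For $0<\ell\le1$, define $\psi_\ell=\ell^{-d}\psi(\cdot/\ell)$ and
\begin{gather*}
\tau_\ell(f,b)=\psi_\ell*(fb)-(\psi_\ell*f)(\psi_\ell*b),\\
D_\ell(\rho)=\int\frac{\la\xi\ra^{2-2\sigma}}{1+|\ell\xi|^\sigma}|\hat\rho|^2d\xi,\qquad
P_\ell(\rho)=-\ell\,\partial_\ell D_\ell(\rho)=\sigma\int\frac{|\ell\xi|^\sigma\la\xi\ra^{2-2\sigma}}{(1+|\ell\xi|^\sigma)^2}|\hat\rho|^2d\xi .
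\end{gather*}

\begin{lemma}[Commutator estimate]\label{comm}
If $\sigma\le1$ and $\rho\in\P_2(\Rd)$ has $D(\rho)<\infty$, then
\[
\ell^{-1}\|\tau_\ell(\rho,\nabla K*\rho)\|_{L^1}\le C_{d,p,q}\big(D_\ell(\rho)^{1/2}P_\ell(\rho)^{1/2}+1\big),
\]
and the left side tends to $0$ as $\ell\to0$.
\end{lemma}

\begin{proof}
We first show that, for $|a|\le1$,
\begin{equation}\label{bil}
\|\tau_\ell(f,b)\|_{L^1}\le C\big\||\ell\xi|\la\ell\xi\ra^{a-1}\hat f\big\|_{L^2}\big\||\ell\xi|\la\ell\xi\ra^{-a-1}\hat b\big\|_{L^2}.
\end{equation}
By scaling, symmetry in $f,b$, and bilinear complex interpolation of weighted $L^2$ spaces, it suffices to treat $\ell=a=1$ and Schwartz functions. We have
\begin{gather*}
\tau_1(f,b)(x)=\int\psi(x-y)\big(f(y)-\psi*f(x)\big)b(y)\,dy,\\
\iint\psi(x-y)|f(y)-\psi*f(x)|^2\le\iint\psi(x-y)|f(y)-f(x)|^2\le C\|\nabla f\|_{L^2}^2 .
\end{gather*}
Write $b=b_0-\Delta b_0$. In the term with $b_0$, replace $b_0(y)$ by $b_0(y)-\psi*b_0(x)$, which does not change the integral. In the term with $\Delta b_0$, integrate by parts once and use $|\nabla\psi|\le\psi$. By Cauchy--Schwarz, both terms have $L^1$ norm at most $C\|\nabla f\|_{L^2}\|\nabla b_0\|_{L^2}$. This is \eqref{bil}.

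Take $f=\rho$, $b=\nabla W*\rho$ and $a=\frac12-\sigma$. With $z=|\ell\xi|$,
\[
z^2\la z\ra^{-1-2\sigma}\le C\ell^{2-2\sigma}\frac{z^\sigma\la\xi\ra^{2-2\sigma}}{(1+z^\sigma)^2},\qquad
z^2\la z\ra^{2\sigma-3}\la\xi\ra^{2-4\sigma}\le C\ell^{2\sigma}\frac{\la\xi\ra^{2-2\sigma}}{1+z^\sigma}.
\]
Hence $\|\tau_\ell(\rho,\nabla W*\rho)\|_{L^1}\le C\ell P_\ell^{1/2}D_\ell^{1/2}$. Here $D_\ell\le CD$, and $P_\ell\to0$ by dominated convergence.

For the Lipschitz field $b=\nabla V*\rho$, write
\[
\tau_\ell(\rho,b)(x)=\int\psi_\ell(h)\big(\rho(x-h)-\rho(x)\big)\big(b(x-h)-\psi_\ell*b(x)\big)\,dh .
\]
Thus $\ell^{-1}\|\tau_\ell(\rho,b)\|_{L^1}\le C\int\psi(h)\la h\ra\|\rho(\cdot-\ell h)-\rho\|_{L^1}dh$, which is bounded and tends to $0$.
\end{proof}

\begin{proposition}[Hole filling]\label{hole}
Let $\sigma\le1$. There is $\theta=\theta(d,p,q)\in(0,1/4]$ such that the following holds with $\kappa=\theta/16$. Assume \eqref{star}, and put
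\[
y(t,\ell)=\int_t^TD_\ell(\rho_\eps(s))\,ds,\qquad h(t,\ell)=H(\psi_\ell*\rho_\eps(t))_+ .
\]
Then, for $0\le t\le T$ and $0<\ell\le1$,
\begin{equation}\label{holeeq}
y(t,\ell)\le C\Big(\frac{\eps^{1/8}}{\ell}\Big)^\theta+CL_\eps+C\int_0^1\lambda^{\theta-1}h(t,\lambda\ell)\,d\lambda .
\end{equation}
\end{proposition}

\begin{proof}
Let $r=\psi_\ell*\rho_\eps$. Then $|\nabla\log r|\le1/\ell$, so $\zeta=\psi_\ell*\nabla\log r$ satisfies $\Lip(\zeta)\le C\ell^{-2}$. Since $\log r$ and the velocity of $\mu_\eps$ grow at most linearly, we may differentiate $H(r)$. By Lemma \ref{exchange},
\begin{align*}
\frac d{dt}H(r)&=-2\int(\varphi_\eps*\zeta)\cdot(\nabla K_\eps*\mu_\eps)\,d\mu_\eps\\
&=-2\int\nabla r\cdot\nabla K*r-2\int\nabla\log r\cdot\tau_\ell(\rho_\eps,\nabla K*\rho_\eps)+O\big(\eps\ell^{-2}D(\rho_\eps)\big).
\end{align*}
The contribution of $V$ to the first term is $2\int r\,\Delta V*r\le C$. For $W$ we have
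\[
\int\nabla r\cdot\nabla W*r=(2\pi)^{-d}\int|\xi|^2\widehat W|\hat\psi(\ell\xi)|^2|\hat\rho_\eps|^2d\xi\ge cD_\ell-CP_\ell-C .
\]
Indeed, the frequencies $|\xi|\le1$ contribute at most $C$ to $D_\ell$, those with $|\ell\xi|\ge c$ contribute at most $CP_\ell$, and $|\hat\psi(\ell\xi)|\ge1/2$ on the rest. Lemma \ref{comm} and Young's inequality now give
\[
\frac d{dt}H(r)\le-C_0(\theta D_\ell-P_\ell)+C+C\eps\ell^{-2}D(\rho_\eps),
\]
where $C_0>0$ and $\theta\in(0,1/4]$ depend only on $d,p,q$.

Integrate over $[t,T]$, and use $H(r(T))\ge-CL_\eps$. If $\ell\ge\eps^{1/4}$, then $\eps\ell^{-2}\Lambda_\eps\le C$, and so
\[
\ell^{1-\theta}\partial_\ell(\ell^\theta y)=\theta y+\ell\,\partial_\ell y\le C\big(h(t,\ell)+L_\eps\big).
\]
If $\ell\le\eps^{1/4}$, then $\ell^\theta y\le C\eps^{\theta/4}\Lambda_\eps\le C\eps^{\theta/8}$. Integration in $\ell$ gives \eqref{holeeq}.
\end{proof}

\subsection{Compactness}

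\begin{proposition}[Convergence to a weak solution]\label{compact}
Under the hypotheses of Theorem \ref{main}, a subsequence of $\mu_\eps$ converges in $d_W$, locally uniformly in $t\ge0$, to a weak solution $\mu$. Moreover, $\E_\eps(\mu_\eps)\to\E(\mu)$ in $L^1(0,T)$ for all $T$.
\end{proposition}

\begin{proof}
Step 1 (Uniform bounds). If $\nabla f$ is Lipschitz, Lemma \ref{exchange} gives
\begin{equation}\label{weakeps}
\frac d{dt}\int f\,d\rho_\eps=-2\int\nabla f\cdot(\nabla K*\rho_\eps)\,d\rho_\eps+O\big(\eps\Lip(\nabla f)D(\rho_\eps)\big).
\end{equation}
By \eqref{star}, the error tends to $0$ in $L^1(0,T)$. The main term equals
\[
\iint\big(|x-y|^{p-2}-|x-y|^{q-2}\big)\,(\nabla f(x)-\nabla f(y))\cdot(x-y)\,d\rho_\eps(x)d\rho_\eps(y).
\]
This follows by symmetrization for smooth densities, and then by approximation, since $|z||\nabla W(z)|$ is integrable.

Take the convex function $f_R=(|x|-R)_+^2$. The integrand is nonpositive if $|x-y|>1$, vanishes if $|x|,|y|\le R$, and is always at most $2|x-y|^p$. Put $a=\min\{1,\sigma\}$ and $A(\rho)=1+\|\rho\|_{H^{3/4-\sigma}}^2$. Then
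\[
\iint_{|x-y|\le1}|x-y|^{p-a}\,d\rho\,d\rho\le CA(\rho),
\]
trivially if $p\ge a$, and by the Fourier formula for Riesz energies otherwise. Splitting at $|x-y|=\delta\le1$, we find
\begin{equation}\label{tail}
\frac d{dt}\int f_R\,d\rho_\eps\le C\delta^aA(\rho_\eps)+4\delta^{-d}\rho_\eps(\{|x|>R\})+C\eps D(\rho_\eps).
\end{equation}

We claim that $\int_0^TA(\rho_\eps)\,dt\le CL_\eps$. For $\sigma>1$, this follows from \eqref{fine}. For $\sigma\le1$, we have $h(0,\ell)\le C+d\log(1/\ell)$, so \eqref{holeeq} gives $y(0,\ell)\le CL_\eps\ell^{-\theta}$. A dyadic decomposition in frequency yields
\[
\int_0^TA(\rho_\eps)\,dt\le C+C\sum_{j\ge0}2^{-j/2}y(0,2^{-j})\le CL_\eps .
\]
Now \eqref{tail} with $R=0$ and $\delta=1$ gives $e^{L_\eps}\le CL_\eps$. Therefore
\begin{equation}\label{unif}
\sup_{[0,T]}M_2(\rho_\eps)+\int_0^TA(\rho_\eps)\,dt\le C .
\end{equation}
Since the data converge in $d_W$, \eqref{tail} and Chebyshev's inequality then give
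\begin{equation}\label{ui}
\lim_{R\to\infty}\limsup_{\eps\to0}\sup_{[0,T]}\int f_R\,d\rho_\eps=0 .
\end{equation}

Step 2 (Extraction). For $f\in C_c^\infty(\Rd)$, the quadratic form $Q_f(\rho)=\la\rho\nabla f,\nabla W*\rho\ra$ is continuous on $H^{1/2-\sigma}$. Replacing $W$ by $\gamma_\delta*W$ and letting $\delta\to0$ shows that it equals $\int\nabla f\cdot(\nabla W*\rho)\,d\rho$ when $D(\rho)<\infty$. For probability measures, splitting the frequencies at $|\xi|=R$ gives
\[
\|\rho\|^2_{H^{1/2-\sigma}}\le C_R+R^{-1/2}A(\rho).
\]
Hence \eqref{weakeps} and \eqref{unif} imply, for every $R\ge1$,
\[
\Big|\int f\,d\rho_\eps(t)-\int f\,d\rho_\eps(s)\Big|\le C_f\big(C_R|t-s|+R^{-1/2}+\eps\Lambda_\eps\big).
\]
By the Arzel\`a--Ascoli argument, there are a subsequence and a curve $\mu$ such that $\rho_\eps(t_\eps)\to\mu(t)$ weakly whenever $t_\eps\to t$. By \eqref{ui}, this convergence holds in $d_W$. Thus $\mu$ is continuous, and $\rho_\eps$ and $\mu_\eps$ converge to it uniformly on $[0,T]$. A diagonal argument handles all $T$.

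Since $\hat\rho_\eps\to\hat\mu$ pointwise and boundedly, \eqref{unif} shows that $\rho_\eps\to\mu$ in $L^2(0,T;H^{1/2-\sigma})$. Consequently $Q_f(\rho_\eps)\to Q_f(\mu)$ and $\E^W(\rho_\eps)\to\E^W(\mu)$ in $L^1(0,T)$. The terms involving $V$ are continuous in $d_W$. So the energies converge, and we may pass to the limit in \eqref{weakeps}.

Step 3 (Dissipation of the limit). It remains to prove that $D(\mu)\in L^1_\loc(0,\infty)$. For $\sigma>1$, use \eqref{fine}, \eqref{unif} and Fatou's lemma. For $\sigma\le1$ and $\lambda\le1$, Jensen's inequality gives
\[
H(\psi_{\lambda\ell}*\rho)\le\log\|\psi_{\lambda\ell}*\rho\|_{L^2}^2\le\log\big(CD_{\lambda\ell}(\rho)\big)\le\log\big(C\lambda^{-\sigma}D_\ell(\rho)\big).
\]
Insert this in \eqref{holeeq}, and note that $D_\ell(\rho_\eps(t))=-\partial_ty$. For $\ell\ge\eps^{1/8}$ we obtain
\[
y\le C_1\big(1+\log(2-\partial_ty)\big),
\]
with $C_1$ independent of $\ell$ and $\eps$. Wherever $y\ge3C_1$, this implies $\partial_te^{-y/C_1}\ge1/(2eC_1)$. As $y$ is nonincreasing in $t$, it follows that
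\[
y(t,\ell)\le C_1\max\{3,\log(2eC_1/t)\}.
\]
Let $\eps\to0$ and then $\ell\to0$. Fatou's lemma gives $\int_t^TD(\mu)\,ds<\infty$ for all $t>0$.
\end{proof}

\subsection{Integrability of the limit}
For pure repulsion, the following smoothing effect is known for the solutions constructed in \cite{CSV,SV,LMS}. We need it for every weak solution, and we obtain it by renormalization in the manner of \cite{DL}.

\begin{proposition}[Boundedness]\label{bounded}
If $p\le2-d$, every weak solution satisfies $\|\mu(t)\|_{L^\infty}\le C_{d,p,q}(1+t^{-d/(2-p)})$ for all $t>0$.
\end{proposition}

\begin{proof}
In this proof, constants depend only on $d,p,q$. Off the origin, $\Delta K$ equals
\[
J(z)=(d+q-2)|z|^{q-2}+(2-d-p)|z|^{p-2},
\]
which is nonnegative for small $|z|$. For $r=\psi_\ell*\mu$, Green's formula gives
\begin{align*}
\Delta K*r(x)={}&{\rm p.v.}\!\int_{|z|<\delta}J(z)\big(r(x-z)-r(x)\big)dz+\int_{|z|>\delta}J(z)r(x-z)\,dz\\
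&+|\mathbb S^{d-1}|\big(\delta^{d+q-2}-\delta^{d+p-2}\big)r(x).
\end{align*}
Let $\Phi$ be smooth and nondecreasing, with $\Phi=0$ on $[0,k]$, $k>0$. Then $\Phi(r)$ has compact support. For small $\delta$, symmetrization shows that the first term has nonpositive integral against $\Phi(r)$. The other two terms sum to at most $\delta^{p-2}(C-c\delta^dr)$. Choose $\delta^d=2C/(ck)$ and put $\beta=(2-p)/d$. We obtain constants $k_0,c_1>0$ such that
\begin{equation}\label{level}
2\int\Phi(r)\,\Delta K*r\le-c_1k^\beta\int\Phi(r)\qquad\text{if }k\ge k_0 .
\end{equation}

Let $B$ be smooth and convex, zero on $(-\infty,0]$, positive on $(0,\infty)$, and affine on $[1,\infty)$. Fix $s,\eta>0$. For $t\ge s$, put
\[
k(t)=k_0+\big(c_1\beta(t-s+\eta)\big)^{-1/\beta},\qquad\Phi(z)=zB'(z-k)-B(z-k).
\]
Then $-\dot k\le c_1k^{1+\beta}$, $\Phi'(z)=zB''(z-k)$, and $\Phi(z)\ge kB'(z-k)$. Since $\partial_tr=2\nabla\cdot\psi_\ell*(\mu\nabla K*\mu)$,
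\begin{align*}
\frac d{dt}\int B(r-k)={}&-\dot k\int B'(r-k)+2\int\Phi(r)\,\Delta K*r\\
&-2\int B''(r-k)\nabla r\cdot\tau_\ell(\mu,\nabla K*\mu).
\end{align*}
By \eqref{level}, the first two terms have nonpositive sum. In the last term, $|B''(r-k)\nabla r|\le\|B''\|_{L^\infty}(k+1)/\ell$. By Lemma \ref{comm} and dominated convergence, this term tends to $0$ in $L^1(s,t)$ as $\ell\to0$. Hence, whenever $\mu(s)$ and $\mu(t)$ have densities,
\[
\int B(\mu(t)-k(t))\le\int B(\mu(s)-k(s)).
\]
As $\eta\to0$, we have $k(s)\to\infty$ and the right side tends to $0$. Thus $\mu(t)\le k_0+(c_1\beta(t-s))^{-1/\beta}$ for a.e.\ $s<t$. Let $s\to0$, and extend the bound to all $t$ by continuity of $\mu$.
\end{proof}

For $p>2-d$, we instead control the force exerted by nearby mass. For $0<\delta<1$, define $\chi_\delta(z)=\sup\{r^{p-1}:|z|\le r\le\delta\}$ if $|z|\le\delta$, and $\chi_\delta(z)=0$ otherwise.

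\begin{proposition}[Short-range forces]\label{short}
Under (H2) or (H3), the limit $\mu$ satisfies
\[
\lim_{\delta\to0}\int_0^T\|\chi_\delta*\mu\|^2_{L^2(\mu)}\,dt=0 .
\]
\end{proposition}

\begin{proof}
If $p\ge0$, then $\chi_\delta^2\le G\,\mathbf 1_{|z|\le\delta}$. By \eqref{fine} and \eqref{unif}, $D(\mu)\in L^1(0,T)$. The claim follows from Jensen's inequality, \eqref{GD} and dominated convergence.

Assume (H2). In this range $\Delta K\le C-cG$ as distributions, and the Jacobian formula gives
\[
\frac d{dt}\int\mu_\eps^m=2(m-1)\int\mu_\eps^m\,\Delta K_\eps*\mu_\eps\le C\int\mu_\eps^m-c\int\mu_\eps^m\,(G*\varphi_\eps*\rho_\eps).
\]
For each $n$, the kernel $G_n=\min\{G,n\}$ is Lipschitz, so $G_n*\varphi_\eps*\rho_\eps\to G_n*\mu$ uniformly. Put $w=G*\mu$. Gronwall's inequality, weak lower semicontinuity in $L^m$, and the limit $n\to\infty$ give
\[
\sup_{[0,T]}\|\mu\|_{L^m}+\int_0^T\!\!\int\mu^mw\,dx\,dt\le C .
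\]
Let $u=|\cdot|^p*\mu$ and $m'=m/(m-1)$. For our value of $m$, Hedberg's inequality \cite{H} reads $u\le C\|\mu\|_{L^m}^{2-m}(\mathcal M\mu)^{m-1}$. The Fefferman--Stein inequality \cite{FS} states that $\int(\mathcal M\mu)^mw\le C\int\mu^m\mathcal Mw$. Also $\mathcal Mw\le Cw$, because $\mathcal MG\le CG$. Hence $\int u^{m'}w\le C\int\mu^mw$. By Cauchy--Schwarz and H\"older's inequality,
\[
\int\big(|\cdot|^{p-1}*\mu\big)^2d\mu\le\int\mu\,u\,w\le\Big(\int\mu^mw\Big)^{1/m}\Big(\int u^{m'}w\Big)^{1/m'}\le C\int\mu^mw .
\]
Since $\chi_\delta=|z|^{p-1}\mathbf 1_{|z|\le\delta}$, dominated convergence completes the proof.
\end{proof}

\subsection{The energy identity}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\mu$ be the limit from Proposition \ref{compact}, and let $v=-2\nabla K*\mu$. Part (iii) is Proposition \ref{bounded}.

Step 1 (Chain rule). We choose even kernels $K^\delta$ with Lipschitz gradients, and with energies $\E^\delta$, such that $\E^\delta\uparrow\E$ as $\delta\downarrow0$ and
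\begin{equation}\label{approx}
\int_s^t\|\nabla K^\delta*\mu-\nabla K*\mu\|^2_{L^2(\mu)}\,d\tau\to0\qquad\text{for }0<s<t .
\end{equation}

If $\sigma\le1$, take $K^\delta=\gamma_\delta*W+V$. Monotone convergence of the energies follows from Lemma \ref{split}. On $(s,t)\times\Rd$, the density $\mu$ is bounded and $\nabla W*\mu$ is square integrable, which gives \eqref{approx}.

If $\sigma>1$, let $K^\delta$ be the $C^1$ function equal to $K$ for $|z|\ge\delta$, with $\nabla K^\delta(z)=(\delta^{q-2}-\delta^{p-2})z$ for $|z|<\delta$. The function $F(r)=r^{p-2}-r^{q-2}$ is positive and decreasing on $(0,1)$. So the radial function $S=K-K^\delta$ satisfies
\begin{equation}\label{rem}
0\le-S'(r)=r\big(F(r)-F(\delta)\big)\le r^{p-1}\qquad\text{for }0<r<\delta .
\end{equation}
Thus $K^\delta\uparrow K$ and $|\nabla S|\le\chi_\delta$, and \eqref{approx} follows from Proposition \ref{short}.

In both cases $\int_s^t\|v\|_{L^2(\mu)}^2<\infty$. Apply \eqref{chain} to $K^\delta$ and let $\delta\to0$. Since $\E(\mu(t))$ is finite for a.e.\ $t$, it is finite for all $t>0$, and
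\begin{equation}\label{ede}
|\mu'|\le\|v\|_{L^2(\mu)},\qquad\E(\mu(s))-\E(\mu(t))=\int_s^t\|v\|^2_{L^2(\mu)}\,d\tau .
\end{equation}

Step 2 (The slope). We show that $|\partial\E|(\mu)\le\|v\|_{L^2(\mu)}$ for a.e.\ $t$. Fix $t>0$ with $D(\mu(t))<\infty$, and omit it from the notation. Let $\nu\in\P_2(\Rd)$ and $\omega=d_W(\mu,\nu)$.

Suppose that $\sigma\le1$. By Lemma \ref{split}, $\E(\nu)\ge\E^\delta(\nu)$ and $\E(\mu)\le\E^\delta(\mu)+C\delta^2D(\mu)$. Put $u_\delta=\gamma_\delta*W*\mu$. Positive definiteness gives
\[
\E^{\gamma_\delta*W}(\nu)-\E^{\gamma_\delta*W}(\mu)\ge2\int u_\delta\,d(\nu-\mu).
\]
Expanding $u_\delta$ and $V$ along an optimal plan, we get
\[
\E(\mu)-\E(\nu)\le2\|\nabla K^\delta*\mu\|_{L^2(\mu)}\,\omega+\big(C+\|D^2u_\delta\|_{L^\infty}\big)\omega^2+C\delta^2D(\mu).
\]
Since $W\in L^1$ and $\mu\in L^\infty$, the function $W*\mu$ is bounded and uniformly continuous. Hence $\|D^2u_\delta\|_{L^\infty}=o(\delta^{-2})$. Choose $\delta^2=\eta\omega$, divide by $\omega$, and let $\omega\to0$ and then $\eta\to0$. This proves the claim.

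Suppose that $\sigma>1$. By \eqref{rem}, $S(z)-S(z+h)\le\chi_\delta(z)|h|$ for all $z\ne0$ and all $h$. By \eqref{GD}, $\mu$ has no atoms. Integrating against two copies of an optimal plan gives $\E^S(\mu)-\E^S(\nu)\le2\|\chi_\delta*\mu\|_{L^2(\mu)}\omega$. Together with \eqref{taylor}, this yields
\[
|\partial\E|(\mu)\le\|v\|_{L^2(\mu)}+4\|\chi_\delta*\mu\|_{L^2(\mu)} .
\]
The last term decreases to $0$ for a.e.\ $t$, by Proposition \ref{short}.

Combining the claim with \eqref{ede}, we have for a.e.\ $t$
\[
\|v\|^2_{L^2(\mu)}=-\frac d{dt}\E(\mu)\le|\partial\E|(\mu)\,|\mu'|,\qquad\max\{|\partial\E|(\mu),|\mu'|\}\le\|v\|_{L^2(\mu)} .
\]
Hence $|\partial\E|(\mu)=|\mu'|=\|v\|_{L^2(\mu)}$, which proves (i).

Step 3 (Convergence of energies and slopes). The nonincreasing functions $\E_\eps(\mu_\eps)$ converge in $L^1_\loc$ to $\E(\mu)$, which is continuous on $(0,\infty)$. They therefore converge at every $t>0$. By the energy identities, $\int_s^t|\mu_\eps'|^2\to\int_s^t|\mu'|^2$. Any weak limit $g$ of $|\mu_\eps'|$ in $L^2(s,t)$ satisfies $d_W(\mu(t_1),\mu(t_2))\le\int_{t_1}^{t_2}g$, so $g\ge|\mu'|$. Comparing norms shows that $g=|\mu'|$ and that the convergence is strong. The slopes converge because they equal the metric derivatives.

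If $\E_\eps(\mu_\eps(0))\to\E(\mu_0)<\infty$, then $\E(\mu(t))\le\E(\mu_0)$ for $t>0$. By lower semicontinuity, $\E\circ\mu$ is continuous at $0$, and the same argument applies with $s=0$.
\end{proof}

\section{Particle approximations and counterexamples}\label{sec:last}

Empirical measures have infinite entropy, but for random particles the entropy of their joint law can be used instead. This device is familiar from mean-field theory; see \cite{FHM} and, for mollified interactions, \cite{KP}.

\begin{corollary}[Convergence of the blob method]\label{particles}
Let $-d<p\le2-d$ and $p<q\le2$. Suppose that $d_W(\nu_\eps,\mu_0)\to0$, $H(\nu_\eps)\le C\eps^{-\kappa}$, and $N=N(\eps)\ge\eps^{p-2+\kappa}$. Let $X_1(0),\dots,X_N(0)$ be independent with law $\nu_\eps$, and let
\[
\dot X_i=-\frac2N\sum_{j=1}^N\nabla K_\eps(X_i-X_j),\qquad\mu_\eps=\frac1N\sum_{i=1}^N\delta_{X_i}.
\]
Let $\mathcal G$ be the set of curves starting at $\mu_0$ that satisfy (i) and (iii) of Theorem \ref{main}. Then, for every $T$,
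\[
\inf_{\mu\in\mathcal G}\,\sup_{0\le t\le T}d_W(\mu_\eps(t),\mu(t))\to0\quad\text{in probability.}
\]
\end{corollary}

\begin{proof}
Each realization of $\mu_\eps$ is a gradient flow of $\E_\eps$. Let $F(t)$ be the law of $(X_1,\dots,X_N)$ on $\R^{dN}$. The divergence of the particle vector field is $-\frac2N\sum_{i\ne j}\Delta K_\eps(x_i-x_j)$. By \eqref{lap} and \eqref{hess},
\[
\frac d{dt}\frac{H(F)}N=2\,\mathbb E\int\Delta K_\eps*\mu_\eps\,d\mu_\eps-\frac2N\Delta K_\eps(0)\le C\eps^{-\kappa}-c\,\mathbb E D(\rho_\eps).
\]
We have $H(F(0))/N=H(\nu_\eps)$. Also $H(F(T))/N\ge-C\log(1/\eps)$, by \eqref{crude} and by \eqref{gauss} in dimension $dN$. Hence $\mathbb E\Lambda_\eps\le C\eps^{-\kappa}$, and $\eps^{2\kappa}\Lambda_\eps\to0$ in probability. Coupling the $X_i(0)$ with independent samples of $\mu_0$ and using the law of large numbers, we also get $d_W(\mu_\eps(0),\mu_0)\to0$ in probability.

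Every sequence $\eps\to0$ therefore has a subsequence along which, almost surely, the data converge and \eqref{star} holds for all $T$. The proof of Theorem \ref{main} uses nothing else. So the distance to $\mathcal G$ tends to $0$ almost surely along that subsequence, which proves the claim.
\end{proof}

For Newtonian repulsion, the condition reads $N\ge\eps^{-d+\kappa}$. Thus $\eps$ may even be smaller than $N^{-1/d}$.

Finally, we show that the entropy hypothesis cannot be dropped or replaced by well-preparedness. The example rests on the fattening instability of spherical shells, studied in \cite{BCLR}.

\begin{proposition}[Failure of convergence]\label{counter}
Let $-d<p\le1$, $p<q\le2$ and $b>2-p$. There are $\mu_0\in\P_2(\Rd)$ and gradient flows $\mu_\eps$ of $\E_\eps$ with
\[
d_W(\mu_\eps(0),\mu_0)\to0,\qquad\E_\eps(\mu_\eps(0))\to\E(\mu_0),\qquad H(\mu_\eps(0))\le C\eps^{-b},
\]
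such that no subsequence converges, pointwise in time, to a curve of maximal slope for $\E$ with respect to $|\partial\E|$ starting at $\mu_0$. If $p>1-d$, one can take $\E(\mu_0)<\infty$.
\end{proposition}

\begin{proof}
Take $\mu_\eps(0)=\varphi_\delta*\mu_0$ with $\delta=\exp(-\eps^{-b})$. The three displayed properties follow from Remark \ref{data}. By \eqref{hess}, $\mu_\eps(t)$ lies within $C\delta\exp(C\eps^{p-2}t)=o(1)$ of the flow of $\E_\eps$ starting at $\mu_0$ itself. It suffices to consider the latter flow.

If $p\le1-d$, take a Dirac mass. It is stationary for $\E_\eps$, and its energy $\E$ is infinite.

If $p>1-d$, let $j\in\{0,\dots,d-1\}$ be the integer with $0<j+p\le1$. Let $\varsigma_R$ be the uniform probability measure on the sphere of radius $R$ in $\R^{j+1}\times\{0\}$, and take $\mu_0=\varsigma_1$. The function $e(R)=\E(\varsigma_R)$ is finite and, by homogeneity, smooth for $R>0$. By symmetry, the flow of $\E_\eps$ stays in the closed family $\{\varsigma_R\}_{R\ge0}$. Any limit curve therefore has the form $\varsigma_{R(t)}$. If it is a curve of maximal slope starting at $\mu_0$, then $R(t)>0$ for small $t$, its metric derivative is $|\dot R|$, and
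\[
-\tfrac12\dot R^2-\tfrac12e'(R)^2\le e'(R)\dot R\le-\tfrac12\dot R^2-\tfrac12|\partial\E|^2(\varsigma_R)
\]
for a.e.\ small $t$. We reach a contradiction by showing that $|\partial\E|(\varsigma_R)>|e'(R)|$ for all $R>0$.

Fix $a\in\R$. For small $h>0$, put $\varsigma^\pm=\varsigma_{R+ah\pm h}$ and $\nu=(\varsigma^++\varsigma^-)/2$. Then $d_W(\nu,\varsigma_R)\le h\sqrt{1+a^2}$. Let $f$ be a smooth cutoff at scale $h$, equal to $1$ on the support of $\varsigma^+$ and vanishing outside its $h$-neighborhood. Then $\int f\,d(\varsigma^+-\varsigma^-)=1$ and
\[
\|f\|_{H^\sigma}^2\le Ch^{d-j-2\sigma}=Ch^{-j-p}\le C/h .
\]
Hence $\|\varsigma^+-\varsigma^-\|_{H^{-\sigma}}^2\ge ch$, with $c$ independent of $a$. Since $V$ is smooth, $\E^V(\varsigma^+-\varsigma^-)=O(h^2)$. The parallelogram identity and Lemma \ref{split} give
\[
\E(\nu)\le\tfrac12\E(\varsigma^+)+\tfrac12\E(\varsigma^-)-ch+O(h^2)=e(R)+ah\,e'(R)-ch+O(h^2).
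\]
Therefore
\[
|\partial\E|(\varsigma_R)\ge\sup_{a\in\R}\frac{c-a\,e'(R)}{\sqrt{1+a^2}}=\sqrt{c^2+e'(R)^2}>|e'(R)| .\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGS} {\sc L.~Ambrosio, N.~Gigli, and G.~Savar\'e}, {\em Gradient flows in metric spaces and in the space of probability measures}, 2nd ed., Birkh\"auser, 2008.

\bibitem{BCLR} {\sc D.~Balagu\'e, J.A.~Carrillo, T.~Laurent, and G.~Raoul}, {\em Nonlocal interactions by repulsive-attractive potentials: radial ins/stability}, Phys. D, 260 (2013).

\bibitem{BO} {\sc R.J.~Berman and M.~\"Onnheim}, {\em Propagation of chaos for a class of first order models with singular mean field interactions}, SIAM J. Math. Anal., 51 (2019).

\bibitem{BLR} {\sc A.L.~Bertozzi, T.~Laurent, and J.~Rosado}, {\em $L^p$ theory for the multidimensional aggregation equation}, Comm. Pure Appl. Math., 64 (2011).

\bibitem{CSV} {\sc L.~Caffarelli, F.~Soria, and J.L.~V\'azquez}, {\em Regularity of solutions of the fractional porous medium flow}, J. Eur. Math. Soc., 15 (2013).

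\bibitem{CV} {\sc L.~Caffarelli and J.L.~V\'azquez}, {\em Nonlinear porous medium flow with fractional potential pressure}, Arch. Ration. Mech. Anal., 202 (2011).

\bibitem{CCH} {\sc J.A.~Carrillo, Y.-P.~Choi, and M.~Hauray}, {\em The derivation of swarming models: mean-field limit and Wasserstein distances}, in Collective Dynamics from Bacteria to Crowds, CISM 553, Springer, 2014.

\bibitem{CCP} {\sc J.A.~Carrillo, K.~Craig, and F.S.~Patacchini}, {\em A blob method for diffusion}, Calc. Var. Partial Differential Equations, 58 (2019).

\bibitem{CGPS} {\sc J.A.~Carrillo, R.~Guimar\~aes, D.~Padilla-Garza, and R.~Shu}, {\em A variational approach to an anisotropic nonlocal porous medium equation with drift}, arXiv:2611.24677.

\bibitem{CET} {\sc P.~Constantin, W.~E, and E.S.~Titi}, {\em Onsager's conjecture on the energy conservation for solutions of Euler's equation}, Comm. Math. Phys., 165 (1994).

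\bibitem{CB} {\sc K.~Craig and A.L.~Bertozzi}, {\em A blob method for the aggregation equation}, Math. Comp., 85 (2016).

\bibitem{CT} {\sc K.~Craig and I.~Topaloglu}, {\em Convergence of regularized nonlocal interaction energies}, SIAM J. Math. Anal., 48 (2016); arXiv:1503.04826.

\bibitem{DL} {\sc R.J.~DiPerna and P.-L.~Lions}, {\em Ordinary differential equations, transport theory and Sobolev spaces}, Invent. Math., 98 (1989).

\bibitem{FS} {\sc C.~Fefferman and E.M.~Stein}, {\em Some maximal inequalities}, Amer. J. Math., 93 (1971).

\bibitem{FHM} {\sc N.~Fournier, M.~Hauray, and S.~Mischler}, {\em Propagation of chaos for the 2D viscous vortex model}, J. Eur. Math. Soc., 16 (2014).

\bibitem{H} {\sc L.I.~Hedberg}, {\em On certain convolution inequalities}, Proc. Amer. Math. Soc., 36 (1972).

\bibitem{JQWZ} {\sc N.~Jiang, Z.~Qiao, J.~Wu, and J.~Zhang}, {\em Quantitative mean-field limits for repulsive Coulomb flows at bounded density and Riesz weak--strong stability}, arXiv:2608.16655.

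\bibitem{KP} {\sc I.~Kim and S.~Park}, {\em Convergence of particle systems to the porous medium equation in the full moderate interaction regime}, arXiv:2612.15945.

\bibitem{LMG} {\sc P.-L.~Lions and S.~Mas-Gallic}, {\em Une m\'ethode particulaire d\'eterministe pour des \'equations diffusives non lin\'eaires}, C. R. Acad. Sci. Paris S\'er. I Math., 332 (2001).

\bibitem{LMS} {\sc S.~Lisini, E.~Mainini, and A.~Segatti}, {\em A gradient flow approach to the porous medium equation with fractional pressure}, Arch. Ration. Mech. Anal., 227 (2018).

\bibitem{S} {\sc S.~Serfaty}, {\em Mean field limit for Coulomb-type flows} (appendix with M.~Duerinckx), Duke Math. J., 169 (2020).

\bibitem{SV} {\sc S.~Serfaty and J.L.~V\'azquez}, {\em A mean field equation as limit of nonlinear diffusions with fractional Laplacian operators}, Calc. Var. Partial Differential Equations, 49 (2014).

\bibitem{W} {\sc K.-O.~Widman}, {\em H\"older continuity of solutions of elliptic systems}, Manuscripta Math., 5 (1971).

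\end{thebibliography}
\end{document}
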